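\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\lam}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\sub}{\subseteq}

\title{Low-dimensional Subposets of Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_d(n)$ be the largest integer such that every $n$-element poset has a subposet of dimension at most $d$ with $f_d(n)$ elements. Dorais asked in 2010 for the growth of this function. Dilworth's Theorem gives $f_d(n)\ge\sqrt{dn}$, while the exponents in the upper bounds of Reiniger and Yeager and of Gu\'spiel, Micek and Polak are at least $2/3$ and tend to $1$ with $d$. We prove that for every fixed $d\ge 2$, as $n\rightarrow\infty$,
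\[ f_d(n)=n^{\frac12+o(1)}.\]
More strongly, we construct $n$-element posets in which every subposet with more than $n^{1/2+o(1)}$ elements contains the standard example of dimension $d+1$. The construction removes comparabilities from a planar grid according to randomly shifted labels on rectangles of many different shapes.
\end{abstract}

\section{Introduction}

The {\em dimension} of a poset $P$ is the least number of linear orders whose intersection is $P$. This parameter was introduced by Dushnik and Miller~\cite{DM}, and it is among the most studied measures of the complexity of a partial order -- see Trotter~\cite{Trotter} for an account of the theory. Throughout the paper, posets are finite and subposets are induced.

\medskip

By Dilworth's Theorem~\cite{Dil}, every $n$-element poset has a chain or an antichain with at least $\sqrt n$ elements, and chains and antichains have dimension at most two. Posets of dimension two form a far larger class, with $2^{\Theta(n\log n)}$ non-isomorphic members on $n$ elements, so one might expect to find much larger subposets from this class.

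\subsection{Subposets of small dimension}

For $d\ge 2$, let $f_d(n)$ denote the largest integer such that every $n$-element poset has a subposet of dimension at most $d$ with $f_d(n)$ elements. The problem of determining the asymptotic growth of $f_d(n)$ is due to Dorais~\cite{Dorais}. Goodwillie~\cite{Good} observed that for $d\le n$,
\begin{equation}\label{E-Lower}
f_d(n)\ge\sqrt{dn}.
\end{equation}
Indeed, if there is no antichain of this size, then Dilworth's Theorem gives at most $d$ chains whose union has at least $\sqrt{dn}$ elements, and such a union has dimension at most $d$.

\medskip

The first sublinear upper bounds were found by Reiniger and Yeager~\cite{RY}, who used lexicographic powers to show $f_2(n)\le n^{0.8295}$ for large $n$, and more generally $f_d(n)\le n^{\log_{2m}(m+d)+o(1)}$ for every fixed $m$. For small $d$ these bounds were improved by Gu\'spiel, Micek and Polak~\cite{GMP}, who applied the multidimensional form of the Marcus--Tardos Theorem~\cite{MT}, due to Klazar and Marcus~\cite{KM}, to a product of $d+1$ chains.

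\begin{thm}[Gu\'spiel, Micek and Polak~\cite{GMP}]\label{T-GMP}
For every fixed $d\ge 2$, we have $f_d(n)=O(n^{d/(d+1)})$.
\end{thm}

In particular, $f_2(n)$ lies between $n^{1/2}$ and $O(n^{2/3})$. In both families of upper bounds the exponent tends to $1$ as $d$ grows. Our main theorem shows that the true exponent does not depend on $d$, and that it is the one given by chains and antichains.

\begin{thm}\label{T-Main}
There is an absolute constant $C$ such that for all large $n$ and $2\le d\le \log n/\log\log n$,
\[ \sqrt{dn}\le f_d(n)\le \sqrt n\cdot\exp\left(C(d\log\log n)^{1/5}(\log n)^{4/5}\right).\]
In particular, $f_d(n)=n^{1/2+o(1)}$ for every fixed $d\ge2$, and more generally for $d=o(\log n/\log\log n)$.
\end{thm}

This determines the exponent in the problem of Dorais for every $d$. We do not determine the factor $n^{o(1)}$.

\subsection{Subposets without standard examples}

For $r\ge2$, the {\em standard example} $S_r$ is the poset with elements $u_1,\dots,u_r,v_1,\dots,v_r$ whose only relations are $u_i<v_j$ for $i\ne j$. It has dimension $r$, so a poset of dimension at most $d$ does not contain $S_{d+1}$. The converse fails, since there are posets of arbitrarily large dimension which do not even contain $S_2$~\cite{Trotter}. The upper bound in Theorem~\ref{T-Main} holds already under the weaker restriction, and it will be deduced from the following.

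\begin{thm}\label{T-Standard}
Let $d\ge 2$, $w\ge 1$ and $n\ge 2$ be integers, and let $N=dw^4$. Then there is an $n$-element poset of dimension at most $6N^2$ in which every subposet with more than
\[ (20N)^{6N}\, n^{\frac12+\frac5w}\]
elements contains $S_{d+1}$.
\end{thm}

Thus for fixed $d$ and $\epsilon>0$, the bound $f_d(n)=O(n^{1/2+\epsilon})$ is witnessed by posets whose own dimension is bounded independently of $n$.

\subsection{Induced permutation subgraphs}

Every $n$-vertex perfect graph has a clique or an independent set with at least $\sqrt n$ vertices, and hence an induced permutation graph of this order. The case $d=2$ of Theorem~\ref{T-Main} shows that the exponent cannot be raised, even for comparability graphs.

\begin{cor}\label{C-Perm}
There are $n$-vertex comparability graphs in which every induced permutation graph has at most $n^{1/2+o(1)}$ vertices as $n\rightarrow\infty$.
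\end{cor}

\section{Proof of Theorem~\ref{T-Standard}: Construction}\label{S-Con}

We first describe the idea. Start with a square grid, ordered by strict domination. Partition it into rectangles of a given shape, give each point a label, and declare two points of the same rectangle incomparable if their labels differ. A device of this kind appears in the proof of the case $d=2$ of Theorem~\ref{T-GMP}, where elements which tie in one coordinate are comparable only if they agree in another~\cite{GMP}. We use it for many shapes of the same area at once. Two incomparable pairs which stretch across rectangles of different shapes can cross like the arms of a plus sign, and $d+1$ pairs which cross each other in this way form an $S_{d+1}$.

Independent labels for all shapes would create very large antichains. On the other hand, if all shapes used the same label, then a subposet could simply keep that label constant. We therefore use a single label for all shapes of a given area, and shift it by a random amount, depending on the location, on passing from one shape to the next. These shifts behave like the gains of a gain graph~\cite{Zas}. They add no elements to the poset, but they prevent a large set from having locally constant labels for two nearby shapes.

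\medskip

Fix integers $d\ge2$, $w\ge1$ and $K\ge2$, and set
\[ g=dw^2,\qquad k=w^2,\qquad N=kg=dw^4,\qquad D=20N,\qquad \Lambda=K^{3w},\qquad \Gamma=\mathbb Z/\Lambda\mathbb Z.\]
A {\em word} is a finite sequence of digits from $[K]=\{1,\dots,K\}$. We write $x_i$ for the $i$th digit of a word $x$, and $x|_a$ for its prefix of length $a$. Concatenation is denoted by juxtaposition, and words of equal length are compared lexicographically.

\subsection{The shifts}

Let $\phi$ be a function assigning an element of $\Gamma$ to every ordered pair of nonempty words of length at most $N$. Given $h\in[w]$ and two possibly empty words $\sigma,\tau$ of length at most $N-h$, define for $\xi,\eta\in[K]^h$
\begin{equation}\label{E-Phi}
\Phi(\xi,\eta)=\sum_{i=1}^h\phi\big(\sigma\,\xi|_i,\ \tau\,\eta|_{h+1-i}\big).
\end{equation}
A {\em flat set} for $(\sigma,\tau,h)$ is a nonempty set $E$ of quadruples $(\xi,\eta,\mu,\nu)\in[K]^h\times[K]^h\times\Gamma\times\Gamma$ such that:
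\begin{itemize}
\item[(F1)] Every member of $E$ satisfies $\nu-\mu=\Phi(\xi,\eta)$.
\item[(F2)] On $E$, the value of $\mu$ is determined by $(\xi_1,\eta)$, and the value of $\nu$ is determined by $(\xi,\eta_1)$.
\item[(F3)] Every pair $(\eta,\mu)$ occurring in $E$ occurs with at least $D$ values of $\xi_1$, and every pair $(\xi,\nu)$ occurring in $E$ occurs with at least $D$ values of $\eta_1$.
\end{itemize}

\begin{lem}\label{L-Flat}
There is a choice of $\phi$ for which no triple $(\sigma,\tau,h)$ has a flat set.
\end{lem}

\begin{proof}
Choose the values of $\phi$ independently and uniformly from $\Gamma$. Suppose $E$ is a flat set for $(\sigma,\tau,h)$. Let $\mathcal A$ be the set of pairs $(\eta,\mu)$ occurring in $E$, and let $\mathcal B$ be the set of pairs $(\xi,\nu)$ occurring in $E$. By (F2), each of these sets has at most $K^{h+1}\le K^{2w}$ elements.

Assume first that $L:=|\mathcal A|\ge|\mathcal B|$. For each member of $\mathcal A$, use (F3) to select $D$ quadruples of $E$ containing it which have different values of $\xi_1$. By (F2), the $DL$ selected quadruples have pairwise different values of $(\xi_1,\eta)$. We call the triple $(\sigma,\tau,h)$ together with these quadruples a {\em certificate of size $L$}.

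We count the possible certificates of size $L$. There are at most $K^{3N}$ triples $(\sigma,\tau,h)$. Write down $\mathcal A$ and $\mathcal B$ as lists of length $L$, padding the second list at the end if necessary. There are at most $(K^h\Lambda)^{2L}\le K^{8wL}$ such pairs of lists. It remains to give, for each entry of the first list, $D$ positions among the first $K^{2w}$ positions of the second list. Hence there are at most $K^{3N+8wL+2wDL}$ possible certificates.

Now fix a possible certificate. The terms $\phi(\sigma\xi_1,\tau\eta)$ with $i=1$ in \eqref{E-Phi} are $DL$ different values of $\phi$, and none of them occurs as a term with $i>1$, since the first argument of such a term is longer. Conditioning on all other values of $\phi$, we see that the $DL$ equations (F1) hold with probability $\Lambda^{-DL}=K^{-3wDL}$.

The case $|\mathcal B|\ge|\mathcal A|$ is symmetric, using the terms $\phi(\sigma\xi,\tau\eta_1)$ with $i=h$. Since $D-8\ge12N$, the probability that some flat set exists is at most
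\[ 2\sum_{L\ge1}K^{3N-wL(D-8)}\le 2\sum_{L\ge1}K^{3N-12NL}<1.\qedhere\]
\end{proof}

From now on $\phi$ is fixed as in Lemma~\ref{L-Flat}.

\subsection{The poset}

The ground set of our poset is
\[ P=[K]^N\times[K]^N\times\Gamma^{2k-1},\]
and we write its elements as $p=(x(p),y(p),\ell_1(p),\dots,\ell_{2k-1}(p))$. For $0\le a,b\le N$, an {\em $(a,b)$-cell} is the set of all elements with given prefixes $x(p)|_a$ and $y(p)|_b$. We call $(a,b)$ a {\em gate of level $m$} if $a+b=mg-1$, where $1\le m\le 2k-1$.

For every gate $(a,b)$ we define a {\em label} $\lam_{a,b}:P\to\Gamma$. For the gate of level $m$ with the smallest $a$, let $\lam_{a,b}=\ell_m$. The other labels of that level are given by
\begin{equation}\label{E-Rec}
\lam_{a+1,b-1}(p)=\lam_{a,b}(p)+\phi\big(x(p)|_{a+1},\ y(p)|_b\big).
\end{equation}
We say that $p$ and $q$ {\em meet} at the gate $(a,b)$ if they lie in the same $(a,b)$-cell. Define $p<q$ if and only if
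\begin{itemize}
\item[(1)] $x(p)<x(q)$ and $y(p)<y(q)$, and
\item[(2)] $\lam_{a,b}(p)=\lam_{a,b}(q)$ for every gate $(a,b)$ at which $p$ and $q$ meet.
\end{itemize}

\begin{lem}\label{L-Poset}
This relation is a strict partial order of dimension at most $6N^2$.
\end{lem}

\begin{proof}
The relation is irreflexive by (1). Let $p<q<r$. Then $p$ and $r$ satisfy (1). The words with a given prefix form an interval, so if $p$ and $r$ meet at a gate $(a,b)$, then $q$ lies in the same $(a,b)$-cell. Hence $\lam_{a,b}(p)=\lam_{a,b}(q)=\lam_{a,b}(r)$, and $p<r$.

For the dimension, sort $P$ by $x$, breaking ties once by some fixed order and once by its reverse, and do the same for $y$. Next, for each gate $(a,b)$ and each of two opposite linear orders on $\Gamma$, sort $P$ lexicographically by $(x|_a,y|_b,\lam_{a,b},x)$, breaking ties arbitrarily. All of these orders are linear extensions of $P$. If $p\ne q$ violate (1), then one of the first four orders puts $q$ before $p$. If they violate (2) at some gate, then one of the two orders for that gate does so. Thus the dimension is at most $4+2(N+1)^2\le 6N^2$.
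\end{proof}

The next lemma says that condition (2) amounts to at most one equation for each level.

\begin{lem}\label{L-Level}
If $p$ and $q$ meet at two gates $(a,b)$ and $(a',b')$ of the same level, then
\[\lam_{a,b}(p)-\lam_{a,b}(q)=\lam_{a',b'}(p)-\lam_{a',b'}(q).\]
\end{lem}

\begin{proof}
Say $a<a'$, so that $b>b'$. Then $p$ and $q$ lie in the same $(a',b)$-cell. By \eqref{E-Rec}, the function $\lam_{a',b'}-\lam_{a,b}$ depends only on $x|_{a'}$ and $y|_b$, so it takes the same value at $p$ and $q$.
\end{proof}

For $0\le\al,\be\le k$, we say that $p$ and $q$ are in the same {\em $(\al,\be)$-class} if they lie in the same $(\al g,\be g)$-cell and $\lam_{a,b}(p)=\lam_{a,b}(q)$ for all gates with $a\le\al g$ and $b\le\be g$. Increasing $\al$ or $\be$ refines the partition into classes.

\begin{lem}\label{L-Class}
The classes have the following properties.
\begin{itemize}
\item[$(1)$] If two elements of the same $(\al,\be)$-class meet at a gate of level at most $\al+\be$, then they have the same label at that gate.
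\item[$(2)$] For $\al,\be<k$, the intersection of an $(\al,\be)$-class with an $((\al+1)g,(\be+1)g)$-cell is a union of at most $\Lambda^2$ many $(\al+1,\be+1)$-classes.
\item[$(3)$] The number of $(\al,0)$-classes is at most $(K^g\Lambda)^\al$, and so is the number of $(0,\al)$-classes.
\item[$(4)$] Every $(k,k)$-class consists of a single element.
\end{itemize}
\end{lem}

\begin{proof}
The levels of the gates with $a\le\al g$ and $b\le\be g$ are exactly the integers from $1$ to $\min\{\al+\be,2k-1\}$. Together with Lemma~\ref{L-Level}, this gives (1). It also shows that inside an $(\al g,\be g)$-cell, an $(\al,\be)$-class is specified by the label at one such gate from each of these levels. This gives (3), and it gives (2) because at most two new levels appear on passing from $(\al,\be)$ to $(\al+1,\be+1)$. Finally, $x(p)$, $y(p)$ and one label from each level determine $p$ by \eqref{E-Rec}, which is (4).
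\end{proof}

\section{Branching}\label{S-Branch}

In this section we examine a single block of $g$ digits of $x$ together with a single block of $g$ digits of $y$. The gates passing through these blocks pair each $x$-digit with a $y$-digit. We show that a set without $S_{d+1}$ can branch in both members of only a few of these pairs, so that it can use little more than half of the $2g$ digits. The precise statement is as follows, where
\[ M=(12g^2D)^g\,K^{(g+d+g/w)/2}.\]

\begin{prop}\label{P-Local}
Let $0\le\al,\be<k$, and let $T$ be a subset of an $(\al,\be)$-class with at most one element in each $((\al+1)g,(\be+1)g)$-cell. Let
\[ X=\{x(p)|_{(\al+1)g}:p\in T\}\qquad\text{and}\qquad Y=\{y(p)|_{(\be+1)g}:p\in T\}.\]
If $T$ does not contain $S_{d+1}$, then $|T|\le M\sqrt{|X||Y|}$.
\end{prop}

We need two elementary lemmas. The first is a cleaning step in the spirit of F\"uredi's homogeneous subfamily lemma~\cite{Fur}. By a {\em fiber} of a function $u$ in a set $T$ we mean a nonempty set of the form $u^{-1}(z)\cap T$.

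\begin{lem}\label{L-Clean}
Let $T$ be a nonempty finite set, and let $(u_1,v_1),\dots,(u_r,v_r)$ be pairs of functions on $T$. Then there are $R\sub[r]$ and nonempty sets $T''\sub T'\sub T$ with $|T'|\ge|T|/r!$ such that:
\begin{itemize}
\item[$(1)$] For $j\notin R$, the function $v_j$ takes fewer than $D$ values on every fiber of $u_j$ in $T'$.
\item[$(2)$] For $j\in R$, the function $v_j$ takes at least $D$ values on every fiber of $u_j$ in $T''$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Starting from $T$, as long as there are an index $j$ and a fiber of $u_j$ in the current set on which $v_j$ takes fewer than $D$ values, remove this fiber and place it in a bin $B_j$. If the process stops at a nonempty set, then take this set as $T''$, with $T'=T$ and $R=[r]$. Otherwise $|B_j|\ge|T|/r$ for some $j$. Every fiber of $u_j$ in $B_j$ was removed in a single step, so $v_j$ takes fewer than $D$ values on it. Now apply the induction hypothesis to $B_j$ and the other $r-1$ pairs.
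\end{proof}

\begin{lem}\label{L-Chain}
Let $G\sub[K]^2$ be nonempty, and suppose that every row and every column meeting $G$ contains at least six points of $G$. Then $G$ has four points which increase strictly in both coordinates.
\end{lem}

\begin{proof}
Delete the empty rows and columns, leaving an array with $r$ rows and $c$ columns. We have $|G|\ge\max\{6r,6c\}\ge3(r+c)$. The array is covered by $r+c-1$ increasing diagonals, so one of them contains four points of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-Local}]
We may assume that $T$ is nonempty. For $i\in[g]$, let
\[ a_i=\al g+i-1\qquad\text{and}\qquad b_i=(\be+1)g-i.\]
Each $(a_i,b_i)$ is a gate of level $\al+\be+1$, and we abbreviate its label to $\lam_i$. The {\em $i$-position} of an element $p$ is the pair of digits $(x(p)_{a_i+1},\,y(p)_{b_i+1})$. We write $p\ll_i q$ if $p$ and $q$ meet at $(a_i,b_i)$ and the $i$-position of $p$ is strictly smaller than that of $q$ in both coordinates. This relation is transitive.

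For each $i\in[g]$ we divide the elements of $T$ into three types.
\begin{itemize}
\item An element $p$ is {\em split} at $i$ if there are $q,q'\in T$ with $q\ll_i p\ll_i q'$ and $\lam_i(q)\ne\lam_i(q')$.
\item It is {\em deep} at $i$ if it is not split at $i$, and there are $q_1,q_2,q_3\in T$ with $q_1\ll_i q_2\ll_i p\ll_i q_3$ such that $q_2$ is not split at $i$.
\item Otherwise it is {\em shallow} at $i$.
\end{itemize}
These types will always refer to the whole set $T$.

\medskip
\noindent{\bf Claim 1.} {\em Every $p\in T$ is split at no more than $d$ indices.}
\medskip

For each index $i$ at which $p$ is split, choose witnesses $q_i\ll_i p\ll_i q_i'$. The elements $q_i$ and $q_i'$ meet at $(a_i,b_i)$ and have different labels there, so they are incomparable.

Let $i<j$ be two such indices, so that $a_i<a_j$ and $b_i>b_j$. The words $x(q_j)$ and $x(q_j')$ agree with $x(p)$ in their first $a_i+1$ digits. The words $x(q_i)$ and $x(q_i')$ first differ from $x(p)$ in digit $a_i+1$, where they are respectively smaller and larger. Hence $x(q_i)<x(q_j')$ and $x(q_j)<x(q_i')$, and in both cases the longest common prefix has length $a_i$. In the same way $y(q_i)<y(q_j')$ and $y(q_j)<y(q_i')$, and in both cases the longest common prefix has length $b_j$. Since $a_i+b_j<a_i+b_i$, each of the pairs $\{q_i,q_j'\}$ and $\{q_j,q_i'\}$ meets only at gates of level at most $\al+\be$. By Lemma~\ref{L-Class}(1), we conclude that $q_i<q_j'$ and $q_j<q_i'$.

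These relations force the $q_i$ to be distinct and pairwise incomparable, as $q_i\le q_j$ with $i\ne j$ would give $q_i<q_i'$. The same holds for the $q_i'$. Thus $d+1$ such indices would give a copy of $S_{d+1}$ in $T$, and Claim~1 follows.

\medskip
\noindent{\bf Claim 2.} {\em If $p,p'\in T$ are deep at $i$, meet at $(a_i,b_i)$, and have $i$-positions which agree in at least one coordinate, then $\lam_i(p)=\lam_i(p')$.}
\medskip

Let $q_1,q_2,q_3$ witness that $p$ is deep. Since $q_2$ is not split, $\lam_i(q_1)=\lam_i(p)$. Since $p$ is not split, every $q\in T$ with $q\ll_i p$ satisfies $\lam_i(q)=\lam_i(q_3)=\lam_i(q_1)$. Therefore every $q\in T$ with $q\ll_i p$ has the same label as $p$, and the same statement holds for $p'$. We may assume that the $i$-position of $p$ is at most that of $p'$ in both coordinates. Then $q_1\ll_i p'$, and so $\lam_i(p)=\lam_i(q_1)=\lam_i(p')$. This proves Claim~2.

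\medskip

Choose $T_1\sub T$ with $|T_1|\ge3^{-g}|T|$ such that for each $i$, all elements of $T_1$ have the same type at $i$. We may then call the index $i$ itself split, deep or shallow. Apply Lemma~\ref{L-Clean} to $T_1$ and the following $2g$ pairs of functions, where $i\in[g]$:
\begin{align}
u(p)&=\big(x(p)|_{a_i},\ y(p)|_{(\be+1)g}\big), & v(p)&=x(p)_{a_i+1},\label{E-X}\\
u(p)&=\big(x(p)|_{(\al+1)g},\ y(p)|_{b_i}\big), & v(p)&=y(p)_{b_i+1}.\label{E-Y}
\end{align}
Let $T''\sub T'\sub T_1$ be the resulting sets. Let $I$ be the set of $i$ for which the pair \eqref{E-X} belongs to $R$, and let $J$ be the set of $i$ for which the pair \eqref{E-Y} belongs to $R$.

An element of $T'$ can be specified by giving its prefix in $Y$ and then the digits $x_{a_1+1},\dots,x_{a_g+1}$ in turn. There are at most $K$ choices for the $i$th of these digits, and fewer than $D$ choices if $i\notin I$. Hence $|T'|\le K^{|I|}D^g|Y|$, and symmetrically $|T'|\le K^{|J|}D^g|X|$. Using $(2g)!\le(2g)^{2g}$ and $|I|+|J|\le g+|I\cap J|$, we obtain
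\[ |T|\le 3^g(2g)^{2g}|T'|\le(12g^2D)^g\,K^{(g+|I\cap J|)/2}\sqrt{|X||Y|}.\]
It remains to prove that $|I\cap J|\le d+g/w$.

\medskip
\noindent{\bf Claim 3.} {\em No index in $I\cap J$ is shallow.}
\medskip

Let $i\in I\cap J$. Fix an $(a_i,b_i)$-cell which intersects $T''$, and let $G$ be the set of $i$-positions of the elements of $T''$ in this cell. Since $i\in I$, each point of $G$ shares its second coordinate with at least $D$ points of $G$. Since $i\in J$, the same is true for the first coordinate. Lemma~\ref{L-Chain} gives $p_1\ll_i p_2\ll_i p_3\ll_i p_4$ in $T''$. If $i$ were shallow, then none of these elements would be split at $i$, and $p_3$ would be deep at $i$, a contradiction. This proves Claim~3.

\medskip
\noindent{\bf Claim 4.} {\em Any two deep indices in $I\cap J$ differ by more than $w$.}
\medskip

Suppose that $s<t$ are deep indices in $I\cap J$ with $h=t-s\le w$. Note that $a_t=a_s+h$ and $b_s=b_t+h$. Fix an $(a_s,b_t)$-cell which intersects $T''$, let $\sigma$ and $\tau$ be its prefixes, and let $Q$ be the set of elements of $T''$ in this cell. To each $p\in Q$ assign the quadruple $(\xi,\eta,\mu,\nu)$ defined by
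\[ x(p)|_{a_t}=\sigma\xi,\qquad y(p)|_{b_s}=\tau\eta,\qquad \mu=\lam_s(p),\qquad \nu=\lam_t(p).\]
We check that these quadruples form a flat set for $(\sigma,\tau,h)$.

Condition (F1) follows from $h$ applications of \eqref{E-Rec}.

For (F2), the word $\eta$ determines the $(a_s,b_s)$-cell of $p$, and $\xi_1$ is the first coordinate of the $s$-position of $p$. So $(\xi_1,\eta)$ determines $\mu$ by Claim~2. Likewise $\xi$ determines the $(a_t,b_t)$-cell of $p$, and $\eta_1$ is the second coordinate of its $t$-position, so $(\xi,\eta_1)$ determines $\nu$.

For (F3), let $p\in Q$. Since $s\in I$, there are $D$ elements of $T''$ which agree with $p$ in $x|_{a_s}$ and in $y|_{(\be+1)g}$ and have different digits $x_{a_s+1}$. These elements lie in $Q$, have the same $\eta$ as $p$, and have different values of $\xi_1$. Their $s$-positions agree with that of $p$ in the second coordinate, so by Claim~2 they also have the same $\mu$ as $p$. Similarly, since $t\in J$, there are $D$ elements of $T''$ which agree with $p$ in $x|_{(\al+1)g}$ and in $y|_{b_t}$ and have different digits $y_{b_t+1}$. They lie in $Q$, have the same $\xi$ as $p$, have the same $\nu$ by Claim~2, and have different values of $\eta_1$.

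We have found a flat set, contrary to the choice of $\phi$. This proves Claim~4.

\medskip

By Claims 1, 3 and 4, the set $I\cap J$ consists of at most $d$ split indices and at most $g/w$ deep indices, as required.
\end{proof}

\section{Proofs of Theorems~\ref{T-Main} and~\ref{T-Standard} and Corollary~\ref{C-Perm}}

Proposition~\ref{P-Local} bounds the number of classes which a set occupies at one resolution in terms of the geometric mean of two such numbers at coarser resolutions. We now solve this recurrence. The error term which arises reflects the fact that a simple random walk moves a distance of order $\sqrt k$ in $k$ steps.

\begin{prop}\label{P-Global}
If $U\sub P$ does not contain $S_{d+1}$, then $|U|\le(240N^3)^{2N}K^{N(1+9/w)}$.
\end{prop}

\begin{proof}
Let $c(\al,\be)$ be the number of $(\al,\be)$-classes which intersect $U$. By Lemma~\ref{L-Class}(4), we have $|U|=c(k,k)$.

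Let $0\le\al,\be<k$. For each $(\al,\be)$-class $C$ which intersects $U$, form a set $T_C$ by taking one element of $U\cap C$ from every $((\al+1)g,(\be+1)g)$-cell which contains such an element. Let $X_C$ and $Y_C$ be the corresponding sets of prefixes, as in Proposition~\ref{P-Local}. Two elements lie in different $(\al+1,\be)$-classes if they lie in different $(\al,\be)$-classes or have different prefixes $x|_{(\al+1)g}$. Thus $\sum_C|X_C|\le c(\al+1,\be)$, and similarly $\sum_C|Y_C|\le c(\al,\be+1)$. Put $H=\Lambda^2M$. Lemma~\ref{L-Class}(2), Proposition~\ref{P-Local} and the Cauchy--Schwarz inequality give
\begin{equation}\label{E-Step}
c(\al+1,\be+1)\le\Lambda^2\sum_C|T_C|\le H\sum_C\sqrt{|X_C||Y_C|}\le H\sqrt{c(\al+1,\be)\,c(\al,\be+1)}.
\end{equation}

Let $\psi(\al,\be)=\sqrt{(\al-\be)^2+\al+\be}$. We claim that for $0\le\al,\be\le k$,
\begin{equation}\label{E-Sol}
c(\al,\be)\le H^{\al+\be}K^{g\psi(\al,\be)/2}.
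\end{equation}
If $\be=0$, this follows from Lemma~\ref{L-Class}(3), because $H\ge\Lambda K^{g/2}$ and $\psi(\al,0)\ge\al$. The case $\al=0$ is the same. For the remaining cases, observe that
\[ \psi(\al+1,\be)^2+\psi(\al,\be+1)^2=2\psi(\al+1,\be+1)^2,\]
and hence $\psi(\al+1,\be)+\psi(\al,\be+1)\le2\psi(\al+1,\be+1)$. So \eqref{E-Sol} follows from \eqref{E-Step} by induction on $\al+\be$.

Taking $\al=\be=k$ in \eqref{E-Sol} and substituting the values of $\Lambda$ and $M$, we find
\[ |U|\le(12g^2D)^{2N}\,K^{N+kd+N/w+12wk+g\sqrt{k/2}}.\]
Recall that $N/w=dw^3$ and $d\ge2$. Therefore $kd\le N/w$, $12wk\le6N/w$ and $g\sqrt{k/2}\le N/w$. Finally, $12g^2D\le240N^3$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Standard}]
Take $K=\lceil n^{1/(2N)}\rceil$, so that $2\le K\le2n^{1/(2N)}$. The poset $P$ of Section~\ref{S-Con} has at least $K^{2N}\ge n$ elements. Let $P'$ be any $n$-element subposet of $P$. Its dimension is at most $6N^2$ by Lemma~\ref{L-Poset}. By Proposition~\ref{P-Global}, a subposet of $P'$ without $S_{d+1}$ has at most
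\[ (240N^3)^{2N}\,2^{10N}\,n^{\frac12+\frac{9}{2w}}\le(20N)^{6N}n^{\frac12+\frac5w}\]
elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Main}]
The lower bound is \eqref{E-Lower}. For the upper bound, apply Theorem~\ref{T-Standard} with
\[ w=\left\lfloor\left(\frac{\log n}{d\log\log n}\right)^{1/5}\right\rfloor\ge1.\]
A subposet of dimension at most $d$ does not contain $S_{d+1}$, so
\[ f_d(n)\le\sqrt n\cdot\exp\left(6N\log(20N)+\frac{5\log n}{w}\right).\]
Here $N=dw^4\le d^{1/5}(\log n/\log\log n)^{4/5}\le\log n$. Consequently both terms in the exponent are $O((d\log\log n)^{1/5}(\log n)^{4/5})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-Perm}]
Take the comparability graph of an $n$-element poset whose subposets of dimension at most two have at most $f_2(n)$ elements, and suppose that $U$ induces a permutation graph. The complement of a permutation graph is a comparability graph. By a theorem of Dushnik and Miller~\cite{DM}, a poset has dimension at most two if and only if the complement of its comparability graph is a comparability graph. Hence $|U|\le f_2(n)=n^{1/2+o(1)}$.
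\end{proof}

\section{Concluding Remarks}

\begin{itemize}
\item For fixed $d$, the two bounds in Theorem~\ref{T-Main} differ by a factor $\exp((\log n)^{4/5+o(1)})$. We have not tried to optimize this factor. We know of no lower bound of larger order than \eqref{E-Lower}, so the following remains open.

\begin{prob}
Is $f_2(n)/\sqrt n$ unbounded?
\end{prob}

\item Our posets have dimension at most $6N^2$, so they can give information only when $d$ is small compared to $n$. It would be interesting to know whether $f_d(n)=n^{1/2+o(1)}$ for all $d=n^{o(1)}$, and how close \eqref{E-Lower} is to the truth when $d$ is a fixed power of $n$.

\item One can also restrict the dimension of the host. Let $\gamma(d,t)$ be the infimum of all $\gamma$ such that for all large $n$, some $n$-element poset of dimension at most $t$ has no subposet of dimension at most $d$ with more than $n^\gamma$ elements. The proof of Theorem~\ref{T-GMP} gives $\gamma(d,d+1)\le d/(d+1)$, and Theorem~\ref{T-Standard} shows that for fixed $d$,
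\[ \tfrac12\le\gamma(d,t)\le\tfrac12+O(t^{-1/8}).\]

\begin{prob}
Determine $\gamma(2,3)$. Is $\gamma(d,t)>1/2$ for all $t>d\ge2$?
\end{prob}
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Good} T. Goodwillie, answer to~\cite{Dorais} on MathOverflow; the argument is reproduced in~\cite{RY}.
\end{thebibliography}

\end{document}
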